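\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nb}{\mathbb N}
\newcommand{\sP}{\mathbb P}
\newcommand{\sE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\rd}{\mathrm d}
\newcommand{\sd}{\,\mathrm d}
\newcommand{\cvg}{\stackrel{d}{\longrightarrow}}
\newcommand{\MDA}{\mathrm{MDA}}
\newcommand{\Mz}{\mathbb M_0}
\newcommand{\Ecal}{\mathcal E}
\DeclareMathOperator{\supp}{supp}

\title{Single extreme events of processes in a max-domain of attraction:\\
limit theorems without marginal or tightness conditions}
\author{Claude}
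\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engelke, Malinowski, Oesting and Schlather showed that the increments of a
process $\eta$ in the max-domain of attraction of a max-stable process $\xi$
converge when $\eta$ is conditioned to be large at one site. We strengthen this
theorem in two directions. First, convergence of the increments alone, with no
assumption on the marginal tails, implies that $\eta$ lies in the max-domain of
attraction. This holds exactly for those $\xi$ that satisfy an aperiodicity
condition. Second, for measurable processes, finite-dimensional convergence
already implies functional convergence. It does so in $L^0$ without any further
condition, and in $L^p$, $p<1$, under a bound that holds for identical margins.
The implication fails for $p=1$. As a consequence, a shape function of every
mixed moving maxima process can be extracted from single events under
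finite-dimensional assumptions. The iterated limit in this procedure is shown to
be unavoidable.
\end{abstract}

\section{Introduction}

Let $\{\eta(t): t\in T\}$ be a non-negative process on an arbitrary set $T$, with
independent copies $\eta_1,\eta_2,\dots$. It belongs to the \emph{max-domain of
attraction} (MDA) of a max-stable process $\xi$ if, for some functions $c_n>0$
and $b_n$,
\begin{equation}\label{MDA}
 c_n(\cdot)\Big(\max_{i\le n}\eta_i(\cdot)-b_n(\cdot)\Big)\cvg \xi(\cdot)
\end{equation}
in the sense of finite-dimensional distributions. We write $\eta\in\MDA_0(\xi)$
if this holds with $b_n=0$ and with $c_n$ not depending on $t$. The limits of
interest have the \emph{incremental representation}
\begin{equation}\label{xi}
 \xi(t)=\max_{i\in\Nb}U_iV_i(t),\qquad t\in T.
\end{equation}
Here the $U_i$ form a Poisson process on $(0,\infty)$ with intensity
$v^{-2}\rd v$, and the $V_i$ are independent copies of a process $V\ge0$ with
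$\sE V(t)=1$. An important subclass on $T=\R^d$ consists of the \emph{mixed
moving maxima} (M3) processes
\begin{equation}\label{M3}
 M(t)=\max_{i\in\Nb}U_iF_i(t-T_i),\qquad t\in\R^d,
\end{equation}
where the $(U_i,T_i)$ form a Poisson process with intensity $v^{-2}\rd v\sd x$
and the $F_i$ are independent copies of a jointly measurable \emph{shape
function} $F\ge0$ with $\sE\int F(t)\sd t=1$.

Peaks-over-threshold inference for $\xi$ uses individual large observations of
$\eta$. It rests on the following theorem of Engelke, Malinowski, Oesting and
Schlather \cite[Section~2]{EMOS}, stated there for $c_n=1/n$. If
$\eta\in\MDA_0(\xi)$, then, for each $s\in T$,
\begin{equation}\label{joint}
 \Big(\frac{\eta(s)}{u},\frac{\eta(\cdot)}{\eta(s)}\ \Big|\ \eta(s)>u\Big)
 \cvg (Z,\Theta^s),\qquad u\to\infty,
\end{equation}
in the sense of finite-dimensional distributions. The variable $Z$ is standard
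Pareto and independent of the process $\Theta^s$, whose law is given by
\begin{equation}\label{tilt}
 \sE H(\Theta^s)=\sE\big[V(s)H(V/V(s));\,V(s)>0\big].
\end{equation}
The same paper obtains a functional version by assuming that \eqref{MDA} holds in
a space of continuous functions. Under that assumption it also recovers a
continuous shape function $F$ from the local maxima of $\eta$, provided that $F$
has a unique peak of fixed height and satisfies an integrability condition on
its local suprema.

These results have since become part of a general theory of tail processes, in
which two kinds of hypotheses persist. The first concerns the margins. Limits of
conditional increments are known to characterize regular variation, for
stationary sequences \cite{BS,SZM}, for non-stationary sequences and random
vectors \cite{DHS,Seg}, and for random fields \cite{BHS,Has26}; see also
\cite{DR}. These characterizations take the tail behaviour of the conditioning
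variables as a separate assumption. The second hypothesis is tightness. Pareto
process limits \cite{FdH,DRi} start from functional regular variation, and the
criteria for the latter add a tightness condition to finite-dimensional
convergence. This is so for continuous and c\`adl\`ag paths \cite{Sou,BHS,Has26}
and in Hilbert spaces \cite{CHS}; a general account is \cite{BMM}. For fields
that are merely measurable, the limit objects are studied in \cite{Las,Has25}.

We show that the first hypothesis is redundant outside a lattice case, which we
identify exactly. We also show that the second is redundant in $L^p$ for $p$
below the tail index, and not at the tail index. To our knowledge, neither fact
was known.

Section~\ref{sec:incr} proves that convergence of the increments forces regularly
varying margins (Theorem~\ref{thm:rv}), determines all $\xi$ for which it implies
\eqref{MDA} (Theorem~\ref{thm:char}), and turns \eqref{joint} into a functional
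limit theorem (Theorem~\ref{thm:func}). Section~\ref{sec:M3} extends the recovery
of shape functions to all M3 processes. Section~\ref{sec:stat} discusses what can
and cannot be estimated.

\section{Incremental representation}\label{sec:incr}

We always assume that $\sP(\eta(s)>u)>0$ for all $s\in T$ and $u>0$. Our starting
point is \eqref{joint} without its first component: for every $s\in T$,
\begin{equation}\label{incr}
 \Big(\frac{\eta(\cdot)}{\eta(s)}\ \Big|\ \eta(s)>u\Big)\cvg\Theta^s,
 \qquad u\to\infty,
\end{equation}
in the sense of finite-dimensional distributions. For the moment, the $\Theta^s$
are arbitrary $[0,\infty)$-valued processes. Put
\[
 S(s,t)=\big\{\delta\in\R:\ e^{\delta}\in\supp\Theta^s(t),\
 e^{-\delta}\in\supp\Theta^t(s)\big\},
\]
where $\supp$ is the support of the distribution. Let $\Gamma(s,t)$ be the set of
all sums $\delta_1+\dots+\delta_k$ with $\delta_j\in S(t_{j-1},t_j)$ for some
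chain $s=t_0,t_1,\dots,t_k=t$.

Since $S(s,s)=\{0\}$ and $S(t,s)=-S(s,t)$, the relation
$\Gamma(s,t)\neq\emptyset$ divides $T$ into equivalence \emph{classes}. Within a
class, $\Gamma(s,s)$ is a subgroup of $\R$ that does not depend on $s$, and each
$\Gamma(s,t)$ is one of its cosets. We call the class \emph{aperiodic} if this
group is dense in $\R$.

\begin{thm}\label{thm:rv}
Suppose that \eqref{incr} holds. Let $T_0$ be an aperiodic class and $o\in T_0$.
Then there are $\alpha\in[0,\infty)$ and $w:T_0\to(0,\infty)$ such that
\begin{equation}\label{rv}
 \lim_{u\to\infty}\frac{\sP(\eta(t)>xu)}{\sP(\eta(o)>u)}=w(t)x^{-\alpha},
 \qquad t\in T_0,\ x>0.
\end{equation}
If $\alpha>0$, then \eqref{joint} holds for $s\in T_0$ with $Z^{1/\alpha}$ in
place of $Z$, and $\eta|_{T_0}$ lies in $\MDA_0$ of a max-stable process with
$\alpha$-Fr\'echet margins.
\end{thm}

\begin{rem}
One conditioning site is not enough. If $\eta=RW$ with $W(o)=1$ and $R$
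independent of $W$, then \eqref{incr} holds at $o$ for every unbounded $R>0$. The
value $\alpha=0$ occurs when $R$ has a slowly varying tail and $\log W$ is
bounded.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
The functions $G_t(x)=\log\sP(\eta(t)>e^x)$ are finite and non-increasing. Let
$\delta\in S(s,t)$. Take $\varepsilon>0$ such that $\delta\pm\varepsilon$ are not
atoms of $\log\Theta^s(t)$ or of $-\log\Theta^t(s)$, and let
$I=(\delta-\varepsilon,\delta+\varepsilon)$. Then
\[
 \pi_s=\sP(\log\Theta^s(t)\in I)>0,\qquad \pi_t=\sP(-\log\Theta^t(s)\in I)>0.
\]
Let $E$ be the event that $\eta(s)\eta(t)>0$ and $\log(\eta(t)/\eta(s))\in I$.
By \eqref{incr} at $s$ and at $t$,
\[
 \sP(E,\ \eta(s)>e^x)\sim\pi_se^{G_s(x)},\qquad
 \sP(E,\ \eta(t)>e^x)\sim\pi_te^{G_t(x)},\qquad x\to\infty.
\]
Moreover,
\[
 E\cap\{\eta(t)>e^{x+\delta+\varepsilon}\}\subset E\cap\{\eta(s)>e^x\}
 \subset E\cap\{\eta(t)>e^{x+\delta-\varepsilon}\}.
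\]
With $\beta=\log(\pi_s/\pi_t)$, it follows that
\begin{equation}\label{sandwich}
 \limsup_{x\to\infty}\big[G_t(x+\delta+\varepsilon)-G_s(x)\big]\le\beta\le
 \liminf_{x\to\infty}\big[G_t(x+\delta-\varepsilon)-G_s(x)\big].
\end{equation}
These inequalities can be added along a chain, with half-widths $\varepsilon_j$
whose sum is as small as we wish. Since $G_t$ is monotone, we conclude that for
every $\delta\in\Gamma(s,t)$ and every $\varepsilon>0$, \eqref{sandwich} holds
with some $\beta\in\R$.

For $t\in T_0$, let $\underline g_t(y)$ and $\overline g_t(y)$ be the lower and
upper limits of $G_t(x+y)-G_o(x)$ as $x\to\infty$. The coset $\Gamma(o,t)$ is
dense, so every interval $(y,y')$ contains some
$[\delta-\varepsilon,\delta+\varepsilon]$ with $\delta\in\Gamma(o,t)$. Hence
\[
 \overline g_t(y')\le\beta\le\underline g_t(y)\quad\text{for some }\beta\in\R,
 \qquad\text{whenever } y<y'.
\]
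Both functions are therefore finite, and
$\underline g_t(y)\le\overline g_t(y)\le\underline g_t(y-)$. As $\underline g_t$
is monotone, $G_t(x+y)-G_o(x)$ has a finite limit for all $y$ outside a countable
set.

For $t=o$, the $y$ with a finite limit form a group. Its complement is countable,
so the group is $\R$. The limit is additive and non-increasing in $y$, and thus
equals $-\alpha y$ for some $\alpha\ge0$. (This step is the usual
characterization of regular variation, cf.\ \cite[Section~1.4]{BGT}.) For general
$t$, convergence at one value of $y$ now gives \eqref{rv}.

Let $\alpha>0$. For $z\ge1$ and a finite-dimensional continuity set $D$ of
$\Theta^s$,
\[
 \sP\Big(\eta(s)>zu,\ \frac{\eta}{\eta(s)}\in D\ \Big|\ \eta(s)>u\Big)
 =\frac{\sP(\eta(s)>zu)}{\sP(\eta(s)>u)}\,
 \sP\Big(\frac{\eta}{\eta(s)}\in D\ \Big|\ \eta(s)>zu\Big),
\]
which tends to $z^{-\alpha}\sP(\Theta^s\in D)$. This is the joint convergence.
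Choose $a_n$ with $n\sP(\eta(o)>a_n)\to1$, and let $t_1,\dots,t_k\in T_0$ and
$x_1,\dots,x_k>0$. Splitting according to the first exceedance gives
\begin{equation}\label{first}
 n\sP\Big(\bigcup_{j\le k}\{\eta(t_j)>a_nx_j\}\Big)\longrightarrow
 \sum_{j\le k}\frac{w(t_j)}{x_j^{\alpha}}\,
 \sP\big(x_jZ^{1/\alpha}\Theta^{t_j}(t_i)\le x_i\text{ for all }i<j\big).
\end{equation}
The boundaries of these events are null because $Z$ has a density. The limit is
continuous and homogeneous of degree $-\alpha$ in $(x_1,\dots,x_k)$. Thus
$a_n^{-1}\max_{i\le n}\eta_i$ converges on $T_0$ to a max-stable process with
$\alpha$-Fr\'echet margins.
\end{proof}

From now on, $\xi$ is given by \eqref{xi} and $\Theta^s$ by \eqref{tilt}. Then
$S(s,t)$ is the support of $\log(V(t)/V(s))$ on the event $\{V(s)V(t)>0\}$. In
particular, $V(s)V(t)=0$ a.s.\ if $s$ and $t$ lie in different classes. The
\emph{exponent measure} of $\xi$ is
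\[
 \mu(\cdot)=\int_0^\infty\sP(vV\in\cdot)\,v^{-2}\sd v,
\]
and its restriction to $\{f: f(s)>1\}$ is the law of $Z\Theta^s$. The next result
determines when the theorem of \cite{EMOS} can be reversed from the increments
alone.

\begin{thm}\label{thm:char}
The following statements about $\xi$ are equivalent.
\begin{enumerate}
 \item[(a)] All classes are aperiodic.
 \item[(b)] Every process $\eta$ that satisfies \eqref{incr} with the limits
 \eqref{tilt} is in the MDA of $\xi$.
\end{enumerate}
If $T$ is a single aperiodic class, then \eqref{incr} with these limits is
equivalent to $\eta\in\MDA_0(\xi)$.
\end{thm}

\begin{proof}
Assume (a) and \eqref{incr}, and apply Theorem~\ref{thm:rv} to a class $T_0$. By
\eqref{tilt}, the numbers $\pi_s$ and $\pi_t$ in its proof are the integrals of
$V(s)$ and $V(t)$ over the same event $\{\log(V(t)/V(s))\in I\}$. Hence
$|\beta+\delta|\le\varepsilon$. Inserting \eqref{rv} into \eqref{sandwich} and
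letting $\varepsilon\to0$, we obtain
\[
 \log w(t)-\log w(s)=(\alpha-1)\delta,\qquad\delta\in S(s,t).
\]
This identity extends to $\delta\in\Gamma(s,t)$ by addition. A non-zero element
of $\Gamma(o,o)$ shows that $\alpha=1$, and then $w\equiv1$. The $j$th summand in
\eqref{first} is now $\mu(f(t_j)>x_j,\ f(t_i)\le x_i\text{ for }i<j)$, so the sum
is $\sE\max_jV(t_j)/x_j$. Thus $\eta|_{T_0}\in\MDA_0(\xi|_{T_0})$. Together with
\eqref{joint}, this proves the last assertion.

If there are several classes, let $a_n(t)$ be the norming sequence of the class
of $t$. For $s,t$ in different classes, $\Theta^s(t)=\Theta^t(s)=0$. The joint
convergence in Theorem~\ref{thm:rv} then gives
\[
 \sP(\eta(s)>v,\ \eta(t)>v)=o\big(\min\{\sP(\eta(s)>v),\sP(\eta(t)>v)\}\big),
 \qquad v\to\infty.
\]
Taking $v=\min\{xa_n(s),ya_n(t)\}$, we find that
$\sP(\eta(s)>xa_n(s),\,\eta(t)>ya_n(t))=o(1/n)$. The limits \eqref{first} of the
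different classes therefore add up. So do the expectations
$\sE\max_jV(t_j)/x_j$, because $V(s)V(t)=0$ across classes. This proves (b).

Now suppose that a class $T_0\ni o$ is not aperiodic, so that
$\Gamma(o,o)\subset h\Z$ for some $h>0$. Choose $g(t)\in\Gamma(o,t)$ for
$t\in T_0$. For all $s,t\in T_0$,
\begin{equation}\label{lattice}
 \log V(s)-g(s)\equiv\log V(t)-g(t)\pmod h
 \qquad\text{a.s.\ on }\{V(s)V(t)>0\}.
\end{equation}
Choose $t_1,t_2,\ldots\in T_0$ such that $A=\bigcup_j\{V(t_j)>0\}$ has maximal
probability. Up to null sets, $\{V(s)>0\}$ is contained in $A$ if $s\in T_0$ and
is disjoint from $A$ otherwise. On $A$, let $\phi=\log V(t_J)-g(t_J)$, where $J$
is the first index with $V(t_J)>0$. With $Z$ independent of $V$, define
$\eta=Z'V$, where
\[
 \log Z'=h\big\lfloor(\log Z+\phi)/h\big\rfloor-\phi\quad\text{on }A,
 \qquad Z'=Z\quad\text{off }A.
\]

Let $s\in T_0$. By \eqref{lattice}, a.s.\ on $\{V(s)>0\}$, the variable
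$\log\eta(s)$ is $\log(ZV(s))$ rounded down to the lattice $g(s)+h\Z$. Hence
$\{\eta(s)>u\}=\{ZV(s)\ge u'\}$ a.s., where $u'$ is the smallest point of
$e^{g(s)+h\Z}$ strictly above $u$. For $s\notin T_0$, the same holds with $u'=u$.
For every measurable set $D$, monotone convergence yields
\[
 u'\,\sP\big(\eta/\eta(s)\in D,\ \eta(s)>u\big)
 =\sE\big[V(s)\wedge u';\ V(s)>0,\ V/V(s)\in D\big]\to\sP(\Theta^s\in D).
\]
So \eqref{incr} holds. However, $\sP(\eta(o)\ge x)/\sP(\eta(o)>x)\to e^h$ as
$x\to\infty$ in $e^{g(o)+h\Z}$. For a variable in any MDA this ratio tends to $1$
\cite[Theorem~1.7.13]{LLR}. Hence (b) fails.
\end{proof}

For continuous processes there is only one exceptional case, namely complete
dependence.

\begin{cor}\label{cor:cont}
Let $T\subset\R^d$ be convex. Suppose that $V$ has continuous paths and is not
a.s.\ constant in $t$. Then $\eta\in\MDA_0(\xi)$ if and only if \eqref{incr}
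holds with the limits \eqref{tilt}.
\end{cor}

\begin{proof}
By continuity, $\sP(V(s)V(t)>0)>0$ for $t$ near $s$. The classes are thus open,
and $T$ is a single class. Suppose that it is not aperiodic, and let $V'$ be an
independent copy of $V$. Apply \eqref{lattice} on a countable dense set and use
continuity. It follows that, a.s., all values of $\log(V/V')$ on $\{VV'>0\}$ lie
in one coset of $h\Z$.

Fix a path $f\not\equiv0$ of $V$ for which this holds for almost every $V'$.
Suppose that $\{f>0\}$ has a boundary point $t$ in $T$. With positive
probability, $V'>0$ on a convex neighbourhood of $t$. There $f/V'$ is continuous
and non-constant with countable range, which is impossible. Hence $f>0$ on $T$.
As this applies to almost every non-zero path, $V'$ is a.s.\ either zero or
strictly positive. In the latter case $f/V'$ is constant. So $V'$ is a random
multiple of $f$, and $\sE V'\equiv1$ forces $f$ to be constant, a contradiction.
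\end{proof}

\begin{ex}[Standard models]
Corollary~\ref{cor:cont} covers the non-degenerate continuous Brown--Resnick and
extremal Gaussian processes. For the symmetric logistic distribution with
parameter in $(1,\infty)$, we have $S(s,t)=\R$ for $s\neq t$, so
Theorem~\ref{thm:char} applies directly. For a bivariate max-linear model,
$S(s,t)=\{\delta_1,\dots,\delta_k\}$, and the group is generated by the
differences $\delta_i-\delta_j$. The converse therefore fails for $k\le2$. For
$k=3$ it holds exactly when $(\delta_3-\delta_1)/(\delta_2-\delta_1)$ is
irrational.
\end{ex}

\subsection{Measurable sample paths}

Let $m$ be a finite measure on a countably generated $\sigma$-field on $T$. We
write $L^0$ for the classes of measurable functions $T\to[0,\infty)$, with the
metric $\rho_0(f,g)=\int|f-g|\wedge1\sd m$ of convergence in measure. For
$0<p<\infty$, let $\|f\|_p=(\int|f|^p\sd m)^{1/p}$, and equip
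$L^p=\{f\in L^0:\|f\|_p<\infty\}$ with the metric
$\rho_p(f,g)=\|f-g\|_p^{p\wedge1}$.

Convergence in $\Mz(L^p)$ refers to measures that are finite outside each
neighbourhood of $0$. It means convergence of the integrals of all bounded
continuous functions that vanish near $0$. The portmanteau theorem holds for sets
bounded away from $0$ \cite[Theorem~2.4]{HL}, and consequently Lipschitz test
functions suffice.

For $\eta\in\MDA_0(\xi)$, fix $o\in T$ and put
\[
 q(u)=\sP(\eta(o)>u),\qquad \mu_u=\frac{\sP(\eta/u\in\cdot)}{q(u)},\qquad
 \kappa(t)=\sup_{u\ge1}\frac{\sP(\eta(t)>u)}{q(u)}.
\]
The function $q$ is regularly varying with index $-1$, and
$\sP(\eta(t)>u)\sim q(u)$ for each $t$ \cite[Propositions~1.11 and~5.17]{Res}.
Hence $\kappa(t)<\infty$. If $\eta$ is jointly measurable, then $\kappa$ is
measurable, since the supremum may be taken over rational $u$. For identical
margins, $\kappa\equiv1$.

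\begin{thm}\label{thm:func}
Let $\eta$ and $V$ be jointly measurable, and let $\eta\in\MDA_0(\xi)$ in the
sense of finite-dimensional distributions. Then $\mu_u\to\mu$ in $\Mz(L^p)$ in
each of the following cases:
\begin{enumerate}
 \item[(i)] $p=0$;
 \item[(ii)] $0<p<1$ and $\int\kappa\sd m<\infty$;
 \item[(iii)] $1\le p<\infty$ and
 $\limsup_{u\to\infty}\sP(\|\eta\|_p>u)/q(u)\le\sE\|V\|_p<\infty$.
\end{enumerate}
In each case, \eqref{joint} holds weakly on $(0,\infty)\times L^p$ for every
$s\in T$, jointly with the finite-dimensional distributions. Furthermore, if
$r:L^p\to[0,\infty)$ is continuous and positively homogeneous, then
$\sP(r(\eta)>u)/q(u)\to\sE r(V)<\infty$. If this limit is positive, then
\begin{equation}\label{risk}
 \Big(\frac{r(\eta)}{u},\frac{\eta}{r(\eta)}\ \Big|\ r(\eta)>u\Big)
 \cvg(Z,\Theta^r)\qquad\text{on }(0,\infty)\times L^p,
\end{equation}
where $\Theta^r$ is independent of $Z$ and has the law of $V/r(V)$ under
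$r(V)\sd\sP/\sE r(V)$.
\end{thm}

\begin{rem}
The finite-dimensional theorem of \cite{EMOS} corresponds to a finite set $T$
with counting measure. Case (i) adds only measurability to its hypotheses, and
case (ii) adds only a bound on the univariate margins. The condition in (iii) is
also necessary, as the choice $r=\|\cdot\|_p$ shows. It resembles the bound on
suprema in \cite{Has26}, which there accompanies an assumption of functional
convergence of the conditional laws.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:func}]
We begin with (i). Equivalent finite measures define the same topology on $L^0$.
Replacing $m$ by $(1+\kappa)^{-1}m$, we may therefore assume that
$\int\kappa\sd m<\infty$.

Every neighbourhood of $0$ contains a set
$\{f: m(f>2\varepsilon)\le\varepsilon\}$ with $\varepsilon>0$. By Markov's
inequality, the complement of this set has $\mu$-measure at most
$m(T)/(2\varepsilon^2)$. Let $H$ be bounded and continuous and vanish on this
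set. We divide $H$ by an exceedance functional, a device used for tail measures
in \cite[Section~2]{Sou}. Put
\[
 \chi(x)=(x/\varepsilon-1)_+\wedge1,\qquad J(f)=\int\chi(f(s))\,m(\rd s),\qquad
 H_1=H/(J\vee\varepsilon).
\]
Then $H_1$ is bounded and continuous, and $H=JH_1$. By Fubini's theorem,
\[
 \int H\sd\mu_u=\int_Tg_u(s)\,m(\rd s),\qquad
 g_u(s)=\frac{\sE[\chi(\eta(s)/u)H_1(\eta/u)]}{q(u)}.
\]
Fix $s$. By \eqref{joint}, conditionally on $\eta(s)>\varepsilon u$, the
finite-dimensional distributions of $\eta/u$ converge to those of the measurable
process $\varepsilon Z\Theta^s$. By Lemma~\ref{lem:CK}, the pair
$(\eta(s)/u,\eta/u)$ then converges in law on $[0,\infty)\times L^0$. Hence
\[
 g_u(s)\to\varepsilon^{-1}\sE\big[\chi(\varepsilon Z)H_1(\varepsilon Z\Theta^s)\big]
 =\int_0^\infty\sE\big[\chi(vV(s))H_1(vV)\big]v^{-2}\sd v.
\]
For $u\ge1/\varepsilon$ we have
$|g_u(s)|\le\sup|H_1|\,\kappa(s)\,q(\varepsilon u)/q(u)$, and the last ratio is
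bounded. Dominated convergence gives $\int H\sd\mu_u\to\int JH_1\sd\mu$, which
proves (i).

In cases (ii) and (iii), $\eta$ has paths in $L^p$ a.s. In (iii) this holds
because $q(u)\to0$, and in (ii) because
$\sE\eta(t)^p\le1+\kappa(t)\int_1^\infty px^{p-1}q(x)\sd x$. Moreover,
$\mu(\|f\|_p>x)=\sE\|V\|_p/x$ is finite, in (ii) by Jensen's inequality. We claim
that
\begin{equation}\label{trunc}
 \lim_{R\to\infty}\limsup_{u\to\infty}
 \mu_u\big(\|f-f\wedge R\|_p^p>\varepsilon\big)=0,\qquad\varepsilon>0.
\end{equation}
In case (ii), Markov's inequality bounds the measure in \eqref{trunc}, for
$Ru\ge1$, by
\[
 \frac{\int\kappa\sd m}{\varepsilon u^pq(u)}
 \Big((Ru)^pq(Ru)+\int_{Ru}^\infty px^{p-1}q(x)\sd x\Big).
\]
By Karamata's theorem, this tends to
$R^{p-1}\int\kappa\sd m/(\varepsilon(1-p))$ as $u\to\infty$, and \eqref{trunc}
follows.

For case (iii), note that $f\mapsto f\wedge R$ is continuous from $L^0$ to $L^p$
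for every $p>0$, and fixes $0$. By (i),
$\liminf_u\mu_u(\|f\wedge R\|_p>x)\ge\mu(\|f\wedge R\|_p>x)$ for $x>0$. By
assumption and the regular variation of $q$,
$\limsup_u\mu_u(\|f\|_p>x)\le\mu(\|f\|_p>x)$. Subtraction and monotone
convergence give
\begin{equation}\label{gap}
 \lim_{R\to\infty}\limsup_{u\to\infty}
 \mu_u\big(\|f\wedge R\|_p\le x<\|f\|_p\big)=0.
\end{equation}
Since $p\ge1$, we have $\|f-f\wedge R\|_p^p\le\|f\|_p^p-\|f\wedge R\|_p^p$. For
any $k\in\Nb$, the set in \eqref{trunc} is therefore covered by the sets in
\eqref{gap} with $x^p=\varepsilon,2\varepsilon,\dots,k\varepsilon$, together with
$\{\|f\|_p^p>k\varepsilon\}$. The last set has limiting mass at most
$(k\varepsilon)^{-1/p}\sE\|V\|_p$. Letting $k\to\infty$ proves \eqref{trunc}.

Now let $H:L^p\to[0,1]$ be $L$-Lipschitz and vanish on
$\{\rho_p(f,0)\le2\delta\}$. For $\varepsilon<\delta$,
\[
 |H(f)-H(f\wedge R)|\le L\varepsilon\,\1\{\rho_p(f\wedge R,0)\ge\delta\}
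 +\1\{\rho_p(f,f\wedge R)>\varepsilon\}.
\]
By (i) and \eqref{trunc},
\[
 \limsup_{R\to\infty}\limsup_{u\to\infty}\int|H(f)-H(f\wedge R)|\,\mu_u(\rd f)
 \le L\varepsilon\,\mu(\rho_p(f,0)\ge\delta),
\]
and $\varepsilon$ is arbitrary. Also by (i),
$\int H(f\wedge R)\,\mu_u(\rd f)\to\int H(f\wedge R)\,\mu(\rd f)$. The latter
integral tends to $\int H\sd\mu$ as $R\to\infty$, by dominated convergence. Thus
$\mu_u\to\mu$ in $\Mz(L^p)$.

For $r$ as in the statement, the closed set $\{r\ge1\}$ does not contain $0$, and
$\mu(r=1)=0$. The restrictions of $\mu_u$ to $\{r>1\}$ therefore converge weakly
to that of $\mu$. The substitution $z=v\,r(V)$ shows that this restriction is
$\sE r(V)$ times the law of $Z\Theta^r$. This gives the tail of $r(\eta)$ and
\eqref{risk}.

Finally, adjoin to $T$ atoms of mass one that carry the values of $\eta$ and $V$
at $s,t_1,\dots,t_k$. Case (i) applies to the enlarged space. Both \eqref{trunc}
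and $\sE\|V\|_p<\infty$ remain valid there, and these are all that was used for
$p>0$. Taking for $r$ the value at the first atom yields the functional form of
\eqref{joint}.
\end{proof}

\begin{ex}[Aggregated data]
Let $X\ge0$ be a measurable field with identical margins and
$X^\alpha\in\MDA_0(\xi)$, where $\alpha>1$ and $V$ is measurable. Case (ii) with
$p=1/\alpha$ and $r=\|\cdot\|_p$ gives
\[
 \lim_{u\to\infty}\frac{\sP(\int X\sd m>u)}{\sP(X(o)>u)}
 =\sE\Big(\int V^{1/\alpha}\sd m\Big)^{\alpha}.
\]
No bound on the supremum or on the oscillations of $X$ is needed.
\end{ex}

The next example shows that (ii) cannot be extended to $p\ge1$ or to the uniform
topology, whatever the limit $\xi$. For suprema, narrow peaks are a familiar
obstruction; see, e.g., \cite{Has26}.

\begin{ex}[Failure for $p=1$]\label{ex:sharp}
Let $T=[0,1]$ with Lebesgue measure, and let $V$ be any measurable process as in
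\eqref{xi}. Take $V$, $Z$ and a uniform point $X\in[0,1]$ independent. With
$\omega(z)=z^{3/2}e^{-z}<1/2$, put
\[
 P(t)=e^Z\big(1-|t-X|/\omega(Z)\big)_+,\qquad\eta=(ZV)\vee P.
\]
The paths of $\eta$ are integrable, and they are continuous if those of $V$ are.
For $u\ge e$,
\[
 \sP(P(t)>u)\le2\,\sE[\omega(Z);\,Z>\log u]\le\frac{2}{u\sqrt{\log u}}.
\]
Since $ZV\in\MDA_0(\xi)$ and $\sP(ZV(t)>u)\le1/u$, it follows that
$\eta\in\MDA_0(\xi)$, that $q(u)\sim1/u$, and that $\kappa$ is bounded. But
$\|\eta\|_1\ge Z^{3/2}/2$, so $\sP(\|\eta\|_1>u)/q(u)\to\infty$.

Conditionally on $\eta(s)>u$, we have $\eta(s)=ZV(s)$ with probability tending to
one, $V(s)$ is tight, and $Z\to\infty$ in probability. Hence
$\|\eta/\eta(s)\|_1\to\infty$ in conditional probability, and \eqref{joint} fails
in $L^1$.
\end{ex}

\section{Mixed moving maxima representation}\label{sec:M3}

Let $M$ be given by \eqref{M3}. As noted in \cite[Section~4]{EMOS}, it has the
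form \eqref{xi} with $V=F(\cdot-R)/g(R)$, where $R$ is independent of $F$ and has
a positive density $g$. Thus
\begin{equation}\label{muM3}
 \mu(\cdot)=\int_{\R^d}\int_0^\infty\sP\big(vF(\cdot-x)\in\cdot\big)\,
 v^{-2}\sd v\sd x.
\end{equation}
We follow the idea of \cite[Section~3]{EMOS} and centre $\eta$ at a high local
maximum. Pointwise maxima are not controlled by finite-dimensional convergence,
so we locate the maximum by a local average $\Psi\eta$. Let $B=[-1/2,1/2]^d$, and
let $\oplus$ denote Minkowski addition. Two settings can be treated at once.

\begin{itemize}
 \item[(M)] \emph{Measurable case.} The shape function $F$ is arbitrary. The
 process $\eta\in\MDA_0(M)$ is jointly measurable, and $\kappa$ is locally
 integrable. We fix $p\in[1/2,1)$ and set $\Ecal(K)=L^p(K)$ and
 $\Psi f(t)=\big(\int_{t+B}\sqrt{f(s)}\sd s\big)^2$.
 \item[(C)] \emph{Continuous case.} Both $F$ and $\eta$ are continuous. For all
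 compact $K$, we have $\int\sE\max_{t\in K}F(t-x)\sd x<\infty$ and $\mu_u\to\mu$
 in $\Mz(C(K))$. We set $\Ecal(K)=C(K)$ and $\Psi f=f$.
\end{itemize}

In both cases $\mu_u\to\mu$ in $\Mz(\Ecal(K))$ for compact $K$; in case (M) this
is Theorem~\ref{thm:func}. The map $\Psi$ is homogeneous, commutes with shifts,
and is continuous from $\Ecal(K\oplus B)$ to $C(K)$. Furthermore,
\begin{equation}\label{supint}
 \int_{\R^d}\sE\max_{t\in K}\Psi F(t-x)\sd x<\infty.
\end{equation}
In case (M) this integral is at most $|K\oplus B|$, because
$\Psi f(t)\le\int_{t+B}f$. Taking $K=B$ in \eqref{supint}, we see that $\Psi F$
vanishes at infinity a.s.\ and that $\sE\max\Psi F<\infty$. Also,
$\Psi F\equiv0$ only if $F=0$ almost everywhere.

Ties between maxima are broken by an independent random weight. Let $N$ be
uniform on the unit ball of $\mathbb C^{2d}$, let $\sigma\ge0$, and put
\[
 e(t)=\big(e^{\mathrm it_j},e^{\mathrm i\sqrt2t_j}\big)_{j\le d},\qquad
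 \zeta(t)=\exp\big(\sigma\operatorname{Re}\langle N,e(t)\rangle\big).
\]
The field $\zeta$ is stationary and continuous, and $\log\zeta$ is bounded. If
$\sigma>0$, then $\zeta\Psi F$ has a unique maximizer $\tau$ a.s.\ on
$\{\Psi F\not\equiv0\}$ (Lemma~\ref{lem:ties}). We also allow $\sigma=0$ whenever
this uniqueness holds for $\Psi F$ itself. Let $\gamma=\Psi F(\tau)$, with
$\gamma=0$ if $\Psi F\equiv0$, and let $\theta=\sE\gamma\in(0,\infty)$. Define
the centred shape $F^*$, jointly with a weight $\zeta^*$, by
\begin{equation}\label{Fstar}
 \sE H(F^*,\zeta^*)=\theta^{-1}\,\sE\big[\gamma\,
 H\big(F(\tau+\cdot)/\gamma,\ \zeta(\tau+\cdot)\big);\ \gamma>0\big].
\end{equation}
Such a re-weighting by the peak height appears in \cite[Section~4]{EMOS}. Its
discrete counterpart is the anchored tail process of \cite{BP,Pla}.

Let $K$ and $Q\subset\Lambda$ be compact subsets of $\R^d$ with $|Q|>0$ and
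$|\partial Q|=0$. Let $\tau_Q$ be the lexicographically smallest maximizer of
$\zeta\Psi\eta$ on $Q$. On the event
\[
 A_{u,\Lambda}=\Big\{\max_Q\zeta\Psi\eta=\max_\Lambda\zeta\Psi\eta,\
 \Psi\eta(\tau_Q)\ge u\Big\}
\]
we record the height, position and shape of the peak,
\[
 Y_u=\Big(\frac{\Psi\eta(\tau_Q)}{u},\ \tau_Q,\
 \frac{\eta(\tau_Q+\cdot)}{\Psi\eta(\tau_Q)}\Big)
 \in[1,\infty)\times Q\times\Ecal(K).
\]
Let $Y=(Z,X,F^*|_K)$ have independent components, with $X$ uniform on $Q$.

\begin{thm}\label{thm:M3}
Assume (M) or (C). Then $\theta F^*$ is a shape function of $M$, and
\[
 c(\Lambda)=\int_{\R^d\setminus\Lambda}\sE\max_{t\in Q}\Psi F^*(t-y)\sd y
 \longrightarrow0,\qquad\Lambda\nearrow\R^d.
\]
For every Borel set $D$ with $\sP(Y\in\partial D)=0$, all limit points of
$\sP(A_{u,\Lambda},\,Y_u\in D)/(\theta q(u))$ as $u\to\infty$ lie in the interval
\begin{equation}\label{interval}
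 \big[\,|Q|\,\sP(Y\in D),\ |Q|\,\sP(Y\in D)+c(\Lambda)\,\big].
\end{equation}
In particular,
\begin{equation}\label{error}
 \limsup_{u\to\infty}\big|\sP(Y_u\in D\mid A_{u,\Lambda})-\sP(Y\in D)\big|
 \le c(\Lambda)/|Q|.
\end{equation}
\end{thm}

\begin{proof}
Let $\nu=\mu\otimes\sP_\zeta$, and let $H(f,z)\ge0$ vanish when $f=0$ almost
everywhere. By \eqref{muM3} and the stationarity of $\zeta$,
\begin{align}
 \int H\sd\nu&=\int_{\R^d}\int_0^\infty
 \sE H\big(vF(\cdot-x),\zeta(\cdot-x)\big)v^{-2}\sd v\sd x\notag\\
 &=\theta\int_{\R^d}\int_0^\infty
 \sE H\big(vF^*(\cdot-y),\zeta^*(\cdot-y)\big)v^{-2}\sd v\sd y.\label{recentre}
\end{align}
For the second line, we substituted $y=x+\tau$ and renamed $v\gamma$ as $v$. The
same shift gives
\[
 \sE\int\max_j\frac{\theta F^*(t_j-y)}{x_j}\sd y
 =\sE\int\max_j\frac{F(t_j-x)}{x_j}\sd x
\]
for all $t_1,\dots,t_k\in\R^d$ and $x_1,\dots,x_k>0$. Hence $\theta F^*$ is a
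shape function of $M$. In the same way, \eqref{supint} carries over to $F^*$, so
$c(\Lambda)\to0$.

Let $K'$ be a cube containing $\Lambda\oplus B$ and $Q\oplus K$. By homogeneity,
the event $A_{u,\Lambda}\cap\{Y_u\in D\}$ has the form $\{(\eta/u,\zeta)\in G\}$
for a set $G\subset\Ecal(K')\times C(\Lambda)$ that does not depend on $u$. This
set is contained in $G_0=\{(f,z):\max_Q\Psi f\ge1\}$. The condition on $f$ in
$G_0$ defines a closed $\mu$-continuity set that does not contain $0$. The
restrictions of $\mu_u\otimes\sP_\zeta$ to $G_0$ therefore converge weakly to
that of $\nu$. Consequently, all limit points of
$\sP(A_{u,\Lambda},\,Y_u\in D)/q(u)$ lie between $\nu(G^\circ)$ and
$\nu(\overline G)$.

We estimate these two numbers by means of \eqref{recentre}. Consider
$(f,z)=(vF^*(\cdot-y),\zeta^*(\cdot-y))$. The point $y$ is the only maximizer of
$z\Psi f$ on $\R^d$, and $\Psi f(y)=v$. If $(f_n,z_n)\to(f,z)$, then
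$z_n\Psi f_n\to z\Psi f$ uniformly on $\Lambda$. For $y\in\Lambda$, all
maximizers of $z_n\Psi f_n$ on $\Lambda$ thus converge to $y$. Apart from the
null set $\{y\in\partial Q\}$, there are three cases.

If $y\in\Lambda\setminus Q$, then eventually no maximizer lies in $Q$. Hence
$(f,z)\notin\overline G$.

If $y\in Q^\circ$, then eventually all maximizers lie in $Q$. The map
$(x,g)\mapsto g(x+\cdot)$ is continuous from $Q\times\Ecal(K')$ to $\Ecal(K)$.
The height, position and shape computed from $(f_n,z_n)$ therefore converge to
$(v,y,F^*|_K)$. Discard the null set on which $v=1$ or this triple lies in
$\partial D$. Then $(f,z)\in G^\circ$ if $v>1$ and the triple lies in $D$, and
$(f,z)\notin\overline G$ otherwise. This case contributes
$\theta|Q|\,\sP(Y\in D)$ to both $\nu(G^\circ)$ and $\nu(\overline G)$.

If $y\notin\Lambda$, we use $\overline G\subset G_0$. The contribution is at most
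\[
 \theta\int_{\R^d\setminus\Lambda}\int_0^\infty
 \sP\Big(v\max_{t\in Q}\Psi F^*(t-y)\ge1\Big)v^{-2}\sd v\sd y=\theta c(\Lambda).
\]
This proves \eqref{interval}. Applying it also to the whole space in place of $D$
and taking the quotient gives \eqref{error}.
\end{proof}

\begin{rem}\label{rem:EMOS}
In \cite[Section~3]{EMOS}, $\eta$ is strictly positive and
$n^{-1}\max_{i\le n}\eta_i\to M$ weakly in $C(\R^d)$. The shape function is
continuous, satisfies the integrability condition in (C), and has
$F(0)=\lambda>F(t)$ for $t\ne0$, with a constant $\lambda$. As recalled there,
these assumptions imply (C). For $\sigma=0$ we then have $\theta=\lambda$ and
$F^*=F/\lambda$, so the theorem of \cite{EMOS} is the case $\Lambda=Q\oplus L$ of
\eqref{error}. The treatment of centres outside $\Lambda$ is taken from its
proof. Under (M), none of these conditions on $F$ is needed, and the functional
convergence of the maxima is replaced by the marginal condition on $\kappa$.
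\end{rem}

\section{Outlook: Statistical consequences}\label{sec:stat}

Let $\eta_1,\dots,\eta_n$ be independent observations, and choose thresholds
$u_n\to\infty$ with $nq(u_n)\to\infty$. In the setting of Theorem~\ref{thm:func},
let $H$ be bounded and continuous on $L^p$. By Chebyshev's inequality, the
average of $H(\eta_i/\eta_i(s))$ over the events with $\eta_i(s)>u_n$ is
consistent for $\sE H(\Theta^s)$. If the diameter of the support of $F$ has a
known bound, then $c(\Lambda)=0$ for a known window $\Lambda$, and
Theorem~\ref{thm:M3} gives consistent estimators for the law of $F^*$ in the same
way.

Without such a bound, one might let $\Lambda$ grow with $n$, possibly depending
on the data. No such rule works on the whole domain of attraction, even for the
mean shape at a single point.

\begin{prop}\label{prop:imposs}
Let $d=1$, and let $R_n>0$ be arbitrary. There are no estimators $\hat\beta_n$,
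based on the restrictions of $\eta_1,\dots,\eta_n$ to $[-R_n,R_n]$, that converge
in probability to $\beta=\sE F(1/2)/\lambda$ for every stationary $\eta$
satisfying the assumptions in Remark~\ref{rem:EMOS}.
\end{prop}

\begin{proof}
Let $\varphi(t)=(1-|t|)_+$ and $f_k(t)=\varphi(2t)+\frac12\varphi(t-k)$ for
$k\ge2$. For a non-decreasing function $\ell:(1,\infty)\to\{2,3,\dots\}$, define
\[
 \eta^\ell(t)=1\vee\max_{i:\,U_i>1}U_if_{\ell(U_i)}(t-T_i),
\]
with $(U_i,T_i)$ as in \eqref{M3}. This process is stationary, continuous and
strictly positive. The maximum of $n$ copies, divided by $n$, has the law of
\[
 n^{-1}\vee\max_{i:\,U_i>1/n}U_if_{\ell(nU_i)}(\cdot-T_i).
\]
The terms with $U_i\le\varepsilon$ are bounded by $\varepsilon$. To find the weak
limit in $C([-R,R])$, it thus suffices to consider those with $U_i>\varepsilon$.

If $\ell$ is bounded, with final value $k$, these terms have shape $f_k$ for
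large $n$. The limit is the M3 process with $F=f_k$ and $\lambda=1$, so
$\beta=0$.

If $\ell$ is unbounded, then for large $n$ at most one of the two bumps of each
term meets $[-R,R]$. By the shift invariance of Lebesgue measure, the visible
bumps form two independent Poisson processes of the type in \eqref{M3}, with
shapes $\varphi(2\,\cdot)$ and $\varphi/2$. The limit is the M3 process with
$\lambda=3/2$ for which $F/\lambda$ equals $\varphi(2\,\cdot)$ with probability
$2/3$ and $\varphi$ with probability $1/3$. So $\beta=1/6$.

Suppose that $\hat\beta_n$ is consistent. We use a diagonal argument of a kind
familiar from hypothesis testing \cite{DP}. Start with $\ell_1\equiv2$, $n_0=0$
and $v_0=1$. Given the bounded function $\ell_j$, choose first $n_j>n_{j-1}$ and
then $v_j>v_{j-1}+1$ such that
\[
 \sP_{\ell_j}\big(\hat\beta_{n_j}<1/12\big)>3/4,\qquad
 3n_j(2R_{n_j}+2)/v_j<1/4.
\]
Put $\ell_{j+1}=\ell_j+\1_{(v_j,\infty)}$. The pointwise limit $\ell$ is finite
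and unbounded, and it agrees with $\ell_j$ on $(1,v_j]$.

Build samples of size $n_j$ from $\eta^\ell$ and $\eta^{\ell_j}$ with the same
Poisson points. They agree on $[-R_{n_j},R_{n_j}]$ unless, for some point with
$U_i>v_j$, one of its at most three bump positions in the two models meets this
interval. The expected number of such points is at most
$3n_j(2R_{n_j}+2)/v_j<1/4$. Hence $\sP_\ell(\hat\beta_{n_j}<1/12)>1/2$ for all
$j$, although $\beta=1/6$ for $\eta^\ell$. This is a contradiction.
\end{proof}

\appendix

\section{Auxiliary results for the proofs of Theorems \ref{thm:func} and
\ref{thm:M3}}

The first lemma is essentially due to Cremers and Kadelka \cite{CK}. We include a
short proof.

\begin{lem}\label{lem:CK}
Let $X_n$ and $X$ be jointly measurable non-negative processes on $(T,m)$. If the
finite-dimensional distributions of $X_n$ converge to those of $X$, then
$(X_n(s),X_n)\cvg(X(s),X)$ on $[0,\infty)\times L^0$ for every $s\in T$.
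\end{lem}

\begin{proof}
After adjoining an atom that carries the value at $s$, it suffices to prove
convergence in $L^0$. The map $f\mapsto f/(1+f)$ is a homeomorphism of $L^0$ onto
a bounded subset of the separable Hilbert space of real square-integrable
functions. Let $W_n$ and $W$ be the images of $X_n$ and $X$.

By Fubini's theorem and dominated convergence, $\sE\|W_n\|_2^2\to\sE\|W\|_2^2$,
and $\sE\langle W_n,g\rangle^k\to\sE\langle W,g\rangle^k$ for all
square-integrable $g$ and $k\in\Nb$. Let $\Pi_j$ be the projection onto the first
$j$ vectors of an orthonormal basis. The method of moments and the Cram\'er--Wold
device give $\Pi_jW_n\cvg\Pi_jW$. Moreover,
\[
 \lim_{n\to\infty}\sE\|W_n-\Pi_jW_n\|_2^2=\sE\|W-\Pi_jW\|_2^2\longrightarrow0,
 \qquad j\to\infty.
\]
Hence $W_n\cvg W$ by \cite[Theorem~3.2]{Bil}.
\end{proof}

The second lemma is a standard perturbation argument from convex analysis.

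\begin{lem}\label{lem:ties}
Let $g\not\equiv0$ be a non-negative continuous function on $\R^d$ that vanishes
at infinity. If $\sigma>0$, then $\zeta g$ has a unique maximizer a.s.
\end{lem}

\begin{proof}
The function
$a\mapsto\max_t\{\log g(t)+\sigma\operatorname{Re}\langle a,e(t)\rangle\}$ is
finite and convex on $\mathbb C^{2d}\cong\R^{4d}$. It is therefore differentiable
almost everywhere \cite[Theorem~25.5]{Roc}, and in particular a.s.\ at $a=N$.
Each maximizer $t$ yields the subgradient $\sigma e(t)$. Since $e$ is injective,
there is only one maximizer at a point of differentiability.
\end{proof}

\end{document}
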